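\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title[Multiple points of Gaussian random fields: a short proof]
{Multiple Points of Gaussian Random Fields:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dalang, Lee, Mueller and Xiao that
a large class of Gaussian random fields have no multiple points in the
critical dimension. A zero--one law and the Cauchy--Schwarz inequality
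replace the quantitative estimates of Talagrand's method. The proof also
shows that one of the three hypotheses of the theorem can be removed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a centered Gaussian random field $v=\{v(x), x\in T\}$ indexed by
a set $T\subset\R^k$, with values in $\R^d$, continuous sample functions
and i.i.d.\ components $v_1,\dots,v_d$. For an integer $m\ge2$, a sample
function has an \emph{$m$-multiple point} if it takes the same value at
$m$ distinct points of $T$.

For fractional Brownian motion of index $H$, the work of K\^ono
\cite{Kono}, Goldman \cite{G81} and Rosen \cite{Rosen84} shows that such
points occur when $km>(m-1)Hd$ and do not occur when $km<(m-1)Hd$.
Talagrand \cite{T98} proved that they are also absent in the critical case
of equality. The critical Brownian sheet was treated by other means in
\cite{DKNWX,DM15}. Dalang, Lee, Mueller and Xiao \cite{DLMX} then proved a
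general theorem for the anisotropic fields introduced in \cite{DMX17},
which include solutions of linear stochastic heat and wave equations.

The proof in \cite{DLMX} follows Talagrand \cite{T95,T98}. One shows that,
with probability at least $1-\exp(-\sqrt{\log(1/r_0)})$, the field has an
unusually small oscillation around a given point at some scale between
$r_0^2$ and $r_0$. This leads to a random cover by ``good'' cubes of many
sizes and a few ``bad'' ones. The bad cubes are controlled by the uniform
modulus of continuity, and the explicit rate above is needed to absorb the
logarithm in that modulus. The same scheme is used in the later work
\cite{LSXY,HLX} on polar sets in critical dimensions; \cite{HLX} also
develops a version based on sojourn times.

Our purpose is to prove the theorem of \cite{DLMX} with no rate at all.
If the bad cubes are estimated in mean, by the Cauchy--Schwarz inequality,
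then no logarithm appears. It is then enough to know that, at a fixed
point, the normalized oscillation has lower limit zero, and this follows
from compactness and a zero--one law. We conclude that certain Gaussian
fields have a range of Lebesgue measure zero (Proposition \ref{prop}), and
one linear regression turns this into the absence of multiple points.
Apart from textbook facts, the only result we quote in the proof is
Kolmogorov's continuity theorem. The hypothesis on the smoothness of
covariances in \cite[Assumption 2.2]{DLMX} is not needed. On the other
hand, the argument says nothing about exact Hausdorff measures, which
Talagrand's estimates were designed to reach.

Several ingredients are borrowed. The cover by good and bad cubes is
Talagrand's \cite{T95,T98}. The passage from a null range to the polarity
of a point, by conditioning on one value of the field and dividing by the
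regression coefficient, comes from \cite{DMX17} (see also
\cite[Section 2]{HLX}), and in spirit from L\'evy's treatment of planar
Brownian motion. A zero--one law for Chung-type lower limits, close to the
one in Lemma \ref{lem:zero}, was proved by Lee and Xiao
\cite[Lemma 3.1]{LX}. The symmetrization in Lemma \ref{lem:compact} is the
classical way of showing that a centered Gaussian measure charges every
ball around the origin. What we add is that these qualitative facts
suffice, and that the regression coefficients automatically have the
regularity required.

Section 2 contains the hypotheses and the statement of Theorem
\ref{main}. The result on the range is proved in Section 3, and the
theorem is deduced from it in Section 4. Section 5 discusses examples.

The letter $K$ stands for a finite constant whose value may change from
line to line. We write $\lambda_n$ for Lebesgue measure on $\R^n$,
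$|\cdot|$ for the Euclidean norm, and $\|Y\|_{L^2}=(\E|Y|^2)^{1/2}$.

\section{Assumptions and the main result}

A \emph{compact interval} is a product $\prod_{j=1}^k[c_j,d_j]$ with
$c_j<d_j$. The index set $T$ is supposed to be a countable union of compact
intervals. Our first hypothesis is Assumption 2.1 of \cite{DLMX}, less a
Lipschitz bound on $v([0,a_0),\cdot)$ that we do not use.

\begin{assumption}\label{a1}
There are constants $\gamma_1,\dots,\gamma_k>0$ and a centered Gaussian
field $\{v(A,x), A\in\mathscr B(\R_+), x\in T\}$ with the following
properties.

(a) For each $x\in T$, the map $A\mapsto v(A,x)$ is an independently
scattered $\R^d$-valued Gaussian noise with i.i.d.\ components, and
$v(\R_+,x)=v(x)$. Disjoint sets $A$ and $B$ give independent fields
$v(A,\cdot)$ and $v(B,\cdot)$.

(b) To each compact interval $F\subset T$ correspond $c_0>0$ and $a_0\ge0$
such that, whenever $a_0\le a\le b\le\infty$ and $x,y\in F$,
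\begin{equation}\label{eq:a1}
\|v([a,b),x)-v(x)-v([a,b),y)+v(y)\|_{L^2}
\le c_0\bigg(\sum_{j=1}^k a^{\gamma_j}|x_j-y_j|+b^{-1}\bigg).
\end{equation}
\end{assumption}

Put $\alpha_j=(1+\gamma_j)^{-1}\in(0,1)$ and
\begin{equation}\label{eq:Delta}
\Delta(x,y)=\sum_{j=1}^k|x_j-y_j|^{\alpha_j},\qquad
Q=\sum_{j=1}^k\alpha_j^{-1}.
\end{equation}
The second hypothesis is Assumption 2.3 of \cite{DLMX}.

\begin{assumption}\label{a2}
The Gaussian vector $(v_1(x^1),\dots,v_1(x^m))$ is non-degenerate whenever
$x^1,\dots,x^m\in T$ are distinct.
\end{assumption}

The following statement contains \cite[Theorem 2.5]{DLMX}, where the same
conclusion is reached under one more assumption.

\begin{theorem}\label{main}
Let $m\ge2$, and let $v$ satisfy Assumptions \ref{a1} and \ref{a2}. If
$mQ\le(m-1)d$, then with probability one there are no distinct points
$x^1,\dots,x^m\in T$ such that $v(x^1)=\dots=v(x^m)$.
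\end{theorem}

\section{Preliminaries}

Let $F\subset\R^k$ be a compact interval, and let $\Delta$ and $Q$ be
given by \eqref{eq:Delta} for some exponents $\alpha_j\in(0,1)$. A
continuous centered Gaussian field $X=\{X(x),x\in F\}$ in $\R^d$, whose
components may be dependent, will be called \emph{admissible} if
\begin{equation}\label{eq:O}
\|X(y)-X(x)\|_{L^2}\le K\Delta(x,y)\qquad\text{for all }x,y\in F,
\end{equation}
and if, for every real random variable $\zeta\in L^2(\P)$ and every
$x\in F$,
\begin{equation}\label{eq:o}
\E\big[\zeta\,(X(y)-X(x))\big]=o(\Delta(x,y))\qquad\text{as }y\to x.
\end{equation}
When \eqref{eq:O} holds, the variables $\zeta$ that satisfy \eqref{eq:o}
form a closed subspace of $L^2(\P)$. This subspace contains every $\zeta$
that is orthogonal to all components of all $X(s)$, $s\in F$. It therefore
suffices to check \eqref{eq:o} when $\zeta$ is one of these components.

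Assumption \ref{a1} enters the proof only through the next lemma.

\begin{lemma}\label{lem:adm}
Under Assumption \ref{a1}, $v$ is admissible on every compact interval
$F\subset T$.
\end{lemma}

\begin{proof}
For $x\ne y$ in $F$, take $a=b=a_0+1/\Delta(x,y)$ in \eqref{eq:a1}, so that
$[a,b)$ is empty. We have $b^{-1}\le\Delta(x,y)$,
$|x_j-y_j|\le\Delta(x,y)^{1+\gamma_j}$, and $a\le K/\Delta(x,y)$ because
$F$ is bounded. This gives \eqref{eq:O}.

Next let $s\in F$, $a\ge a_0$ and $\zeta=v_\ell([0,a),s)$. Since $\zeta$ is
independent of $v([a,\infty),\cdot)$, inequality \eqref{eq:a1} with
$b=\infty$ yields
\[
\big|\E[\zeta\,(v(y)-v(x))]\big|
=\big|\E\big[\zeta\,\big(v([0,a),y)-v([0,a),x)\big)\big]\big|
\le c_0\|\zeta\|_{L^2}\sum_{j=1}^k a^{\gamma_j}|x_j-y_j|.
\]
The right-hand side is $o(\Delta(x,y))$, as all $\alpha_j<1$. Thus $\zeta$
satisfies \eqref{eq:o}, and so does its $L^2$-limit $v_\ell(s)$ as
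$a\to\infty$.
\end{proof}

In the rest of this section, $X$ is an arbitrary admissible field. An
affine change of each coordinate alters $\Delta$ by a bounded factor, so we
may take $F=[0,1]^k$. For $n\ge0$, divide $F$ into congruent closed
rectangles with side lengths $2^{-\lceil n/\alpha_j\rceil}$,
$j=1,\dots,k$, and call them the \emph{dyadic rectangles of order $n$}.
Each of these subdivisions refines the previous one. A rectangle $I$ of
order $n$ has $\Delta$-diameter at most $k2^{-n}$, and
$\lambda_k(I)\ge2^{-k-nQ}$. Its normalized oscillation is
\[
W(I)=2^n\max_{y,z\in I}|X(y)-X(z)|.
\]
Almost every $x\in F$ lies in exactly one rectangle of each order $n$,
which we denote by $I_n(x)$.

We recall Kolmogorov's continuity theorem in the following form
\cite[Chapter I, Theorem 2.1 and its proof]{RY}. Let $Y$ be a continuous
$\R^d$-valued field on $[0,1]^k$ with
$\E|Y(u)-Y(u')|^p\le C|u-u'|^{p\alpha}$, where $p\ge1$, and let
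$0<\theta<\alpha-k/p$. Then the H\"older seminorm
$[Y]_\theta=\sup_{u\ne u'}|Y(u)-Y(u')|/|u-u'|^\theta$ satisfies
$\E([Y]_\theta^p)\le C'$, where $C'$ depends only on $C,p,\alpha,\theta$
and $k$.

\begin{lemma}\label{lem:compact}
With $I$ ranging over the dyadic rectangles of all orders,
\begin{enumerate}
\item[(i)] $\sup_I\E\big(W(I)^{2d}\big)<\infty$;
\item[(ii)] $\inf_I\P\{W(I)\le\varepsilon\}>0$ for every $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $I$ of order $n$, let $\varphi$ map $[0,1]^k$ onto $I$ by scaling and
translating each coordinate, and put
$Y_I(u)=2^n\big(X(\varphi(u))-X(\varphi(0))\big)$. Then $Y_I(0)=0$ and
$W(I)\le2\|Y_I\|_\infty$. By \eqref{eq:O},
\[
\|Y_I(u)-Y_I(u')\|_{L^2}\le K\Delta(u,u')\le K|u-u'|^\alpha,
\qquad \alpha=\min_j\alpha_j,
\]
with $K$ independent of $I$. Fix $p>\max\{2d,k/\alpha\}$ and
$\theta\in(0,\alpha-k/p)$. Since Gaussian moments are equivalent,
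Kolmogorov's theorem gives $\sup_I\E([Y_I]_\theta^p)<\infty$. This
proves (i).

By Markov's inequality and the Arzel\`a--Ascoli theorem, it also provides a
compact subset of $C([0,1]^k;\R^d)$ to which each $Y_I$ belongs with
probability at least $1/2$. Cover this set by $M$ balls of radius
$\varepsilon/4$. For each $I$, one of the balls contains $Y_I$ with
probability at least $1/(2M)$. If $Y_I'$ is an independent copy of $Y_I$,
then $(Y_I-Y_I')/\sqrt2$ has the same law as $Y_I$. Hence
\[
\P\{\|Y_I\|_\infty\le\varepsilon/2\}
\ge\P\{\|Y_I-Y_I'\|_\infty\le\varepsilon/2\}\ge(2M)^{-2},
\]
which proves (ii).
\end{proof}

\begin{lemma}\label{lem:zero}
If $x\in F$ is not on the boundary of a dyadic rectangle, then
$\liminf_{n\to\infty}W(I_n(x))=0$ almost surely.
\end{lemma}

\begin{proof}
Call the lower limit $L$. Given a finite set $S\subset F$, let
$\zeta_1,\dots,\zeta_q$ be an orthonormal basis of the subspace of
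$L^2(\P)$ spanned by the components of $X(s)$, $s\in S$. Write
\[
X(y)=R(y)+\sum_{i=1}^q\zeta_i\,\E[\zeta_iX(y)].
\]
The Gaussian field $R$ is uncorrelated with $(\zeta_1,\dots,\zeta_q)$, hence
independent of it. By \eqref{eq:o}, the oscillation of the sum on $I_n(x)$
is $o(2^{-n})$, so $L$ does not change when $X$ is replaced by $R$. Thus $L$
is independent of $\{X(s),s\in S\}$. As $S$ is arbitrary, $L$ is
independent of $X$, and therefore of itself. For every $\varepsilon>0$,
Fatou's lemma and Lemma \ref{lem:compact}(ii) give
\[
\P\{L\le\varepsilon\}\ge\limsup_{n\to\infty}
\P\{W(I_n(x))\le\varepsilon\}>0,
\]
so this probability equals $1$.
\end{proof}

We can now prove the result on which Theorem \ref{main} rests.

\begin{proposition}\label{prop}
If $X$ is admissible and $Q\le d$, then $\lambda_d(X(F))=0$ almost surely.
\end{proposition}

\begin{proof}
If $I$ has order $j$, then $X(I)$ fits in a cube of side $2^{-j}W(I)$.
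Since $Q\le d$,
\begin{equation}\label{eq:vol}
\lambda_d(X(I))\le2^{-jd}\,W(I)^d\le2^k\lambda_k(I)\,W(I)^d.
\end{equation}
Fix $\varepsilon>0$ and $n\ge0$. Call a dyadic rectangle $I$ \emph{good} if
its order is at most $n$ and $W(I)\le\varepsilon$. The maximal good
rectangles, together with the rectangles of order $n$ that lie in no good
rectangle, cover $F$ and have disjoint interiors. Summing \eqref{eq:vol}
over this cover, we obtain
\[
\lambda_d(X(F))\le2^k\varepsilon^d+2^k\int_F W(I_n(x))^d\,
\1\Big\{\min_{j\le n}W(I_j(x))>\varepsilon\Big\}\,dx.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:compact}(i),
\[
\E\big[\lambda_d(X(F))\big]\le2^k\varepsilon^d
+K\int_F\P\Big\{\min_{j\le n}W(I_j(x))>\varepsilon\Big\}^{1/2}dx,
\]
where $K$ does not depend on $n$. The integral tends to $0$ as
$n\to\infty$, by Lemma \ref{lem:zero} and dominated convergence. It remains
to let $\varepsilon\to0$.
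\end{proof}

\begin{remark}
Condition \eqref{eq:o} cannot be dropped from the proposition. Let $f$ be a
Peano curve from $[0,1]$ onto $[0,1]^2$ that is H\"older continuous of
order $1/2$, and let $N$ be standard normal. Then $X=Nf$ satisfies
\eqref{eq:O} with $Q=d=2$, and its range has area $N^2$.
\end{remark}

\section{Proof of Theorem \ref{main}}

The set $T^m$ is a countable union of products $F=F_1\times\dots\times F_m$
of compact intervals $F_i\subset T$. Fix such a product, put $D=(m-1)d$,
and define
\[
X(x)=\big(v(x^1)-v(x^m),\dots,v(x^{m-1})-v(x^m)\big)\in\R^D,
\qquad x=(x^1,\dots,x^m)\in F.
\]
By Lemma \ref{lem:adm}, $X$ is admissible on $F\subset\R^{mk}$ for the
metric $\bar\Delta(x,y)=\sum_{i=1}^m\Delta(x^i,y^i)$. The reciprocals of the
$mk$ exponents of this metric add up to $mQ\le D$.

Let $t=(t^1,\dots,t^m)\in F$, with $t^1,\dots,t^m$ distinct. We shall find
a neighborhood $J$ of $t$ in $F$ such that $\P\{0\in X(J)\}=0$. This proves
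the theorem, because countably many of these neighborhoods cover the set
of all such $t$.

By Assumption \ref{a2} and the independence of the components of $v$, the
Gaussian vector $\eta=X(t)$ is non-degenerate. Consider the deterministic
$D\times D$ matrix
\[
G(x)=\E\big[X(x)\eta^{\top}\big]\,\big(\E[\eta\eta^{\top}]\big)^{-1}.
\]
The field $X-G\eta$ is uncorrelated with $\eta$, hence independent of it.
By \eqref{eq:O} and \eqref{eq:o}, $G(y)-G(x)$ is $O(\bar\Delta(x,y))$
uniformly on $F$, and is $o(\bar\Delta(x,y))$ as $y\to x$. Since $G(t)$ is
the identity, there is a compact interval $J\subset F$, which is a
neighborhood of $t$ in $F$, on which $G$ has a bounded inverse. Set
\[
Z(x)=G(x)^{-1}X(x)-\eta=G(x)^{-1}\big(X(x)-G(x)\eta\big),\qquad x\in J.
\]
Then $Z$ is a continuous centered Gaussian field, independent of $\eta$,
and
\[
Z(y)-Z(x)=G(y)^{-1}\big(X(y)-X(x)\big)
-G(y)^{-1}\big(G(y)-G(x)\big)G(x)^{-1}X(x).
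\]
Both terms on the right obey the bounds in \eqref{eq:O} and \eqref{eq:o},
so $Z$ is admissible on $J$. Proposition \ref{prop}, with $(mk,D,mQ)$ in
place of $(k,d,Q)$, shows that $\lambda_D(Z(J))=0$ almost surely.

Finally, $X(x)=0$ if and only if $Z(x)=-\eta$. The vector $-\eta$ has a
density $\phi$ and is independent of $Z$. Therefore
\[
\P\{0\in X(J)\}=\P\{-\eta\in Z(J)\}=\E\int_{Z(J)}\phi(z)\,dz=0,
\]
and the theorem is proved. \qed

\begin{remark}\label{rem:general}
In Theorem \ref{main}, Assumption \ref{a1} may be replaced by the weaker
requirement that $v$ be admissible on every compact interval in $T$, for
fixed exponents $\alpha_j\in(0,1)$. This requirement involves only the
covariance of $v$.
\end{remark}

\section{Examples}

Assumptions \ref{a1} and \ref{a2} are verified in \cite[Section 5]{DLMX}
for fractional Brownian sheets and for systems of stochastic heat and wave
equations. Theorem \ref{main} thus applies to all of them, and Lemmas 5.2,
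5.5 and 5.8 of that paper, which check the third hypothesis, can be
omitted. The two examples below show that Remark \ref{rem:general} also
allows one to do without a harmonizable representation.

\subsection{Fractional Brownian sheets}

Let $T=(0,\infty)^k$, $H\in(0,1)^k$, and
\[
\E[v_1(x)v_1(y)]=\prod_{j=1}^k\tfrac12
\big(x_j^{2H_j}+y_j^{2H_j}-|x_j-y_j|^{2H_j}\big).
\]
If $x$ and $y$ differ only in the $j$th coordinate, then $v_1(x)-v_1(y)$
has variance $|x_j-y_j|^{2H_j}\prod_{i\ne j}x_i^{2H_i}$. Hence \eqref{eq:O}
holds on compact intervals with $\alpha_j=H_j$. On such an interval the
covariance is H\"older continuous in $y_j$ of order $\min\{2H_j,1\}>H_j$,
which gives \eqref{eq:o}. Assumption \ref{a2} holds by
\cite[Lemma 5.3]{DLMX}. We recover the result of \cite{DLMX} that, almost
surely, $v$ has no $m$-multiple points if $m\sum_jH_j^{-1}\le(m-1)d$.

\subsection{System of stochastic wave equations}

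Let $0<\beta<\min\{k,2\}$ or $k=1=\beta$, and let $T=(0,\infty)\times\R^k$.
Let $v_1,\dots,v_d$ solve the linear wave equation with zero initial data,
driven by independent Gaussian noises that are white in time and have
spatial spectral measure $|\xi|^{\beta-k}d\xi$. Up to a constant factor,
the covariance is (see \cite{D99})
\[
\E[v_1(p)v_1(q)]=\int_0^\infty\!\!\int_{\R^k}
g_p(s,\xi)\,\overline{g_q(s,\xi)}\,|\xi|^{\beta-k}\,d\xi\,ds,
\qquad
g_{(t,x)}(s,\xi)=e^{-i\xi\cdot x}\,\frac{\sin((t-s)_+|\xi|)}{|\xi|}.
\]
The next result was proved in \cite{DLMX} for $k=1=\beta$ and for
$1<\beta<\min\{k,2\}$.

\begin{theorem}
Let $0<\beta<\min\{k,2\}$ or $k=1=\beta$. If
$m(2+2k)/(2-\beta)\le(m-1)d$, then almost surely $v$ has no $m$-multiple
points on $T$.
\end{theorem}

\begin{proof}
Take all $1+k$ exponents equal to $\alpha=(2-\beta)/2$, so that
$Q=(2+2k)/(2-\beta)$. Let $p,q,r$ lie in a compact interval of $T$, and put
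$h=|p-q|$. The kernels vanish for $s$ outside a fixed bounded set, and
\[
|g_p-g_q|\le K\min\{h,|\xi|^{-1}\},\qquad |g_r|\le K\min\{1,|\xi|^{-1}\}.
\]
Fix $\delta$ with $\alpha<\delta<\min\{1,2-\beta\}$. In polar coordinates,
using $\min\{h,\rho^{-1}\}\le h^\delta\rho^{\delta-1}$ for $\rho\ge1$ in the
second line, we find
\begin{align*}
\E\big[(v_1(p)-v_1(q))^2\big]
&\le K\int_0^\infty\min\{h^2,\rho^{-2}\}\,\rho^{\beta-1}d\rho
\le Kh^{2\alpha},\\
\big|\E\big[v_1(r)(v_1(p)-v_1(q))\big]\big|
&\le Kh\int_0^1\rho^{\beta-1}d\rho
+Kh^\delta\int_1^\infty\rho^{\delta+\beta-3}d\rho\le Kh^\delta.
\end{align*}
So the continuous version of $v$ is admissible on compact intervals.

To check Assumption \ref{a2}, suppose that $\sum_\ell
a_\ell v_1(t^\ell,x^\ell)=0$ almost surely, where the sum is non-empty, the
points are distinct and all $a_\ell\ne0$. By continuity, $\sum_\ell a_\ell
g_{(t^\ell,x^\ell)}(s,\xi)=0$ for all $s>0$ and $\xi\ne0$. Let
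$t=\max_\ell t^\ell$, and choose $s\in(0,t)$ larger than every $t^\ell<t$.
Then $\sum_{\ell:\,t^\ell=t}a_\ell e^{-i\xi\cdot x^\ell}=0$ for a dense set
of $\xi$. This contradicts the linear independence of distinct
exponentials. The result now follows from Remark \ref{rem:general}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D99}
R. C. Dalang, Extending martingale measure stochastic integral with
applications to spatially homogeneous s.p.d.e.'s.
{\it Electron. J. Probab.} {\bf 4} (1999), no.~6, 1--29.

\bibitem{DKNWX}
R. C. Dalang, D. Khoshnevisan, E. Nualart, D. Wu and Y. Xiao, Critical
Brownian sheet does not have double points. {\it Ann. Probab.} {\bf 40}
(2012), 1829--1859.

\bibitem{DLMX}
R. C. Dalang, C. Y. Lee, C. Mueller and Y. Xiao, Multiple points of
Gaussian random fields. {\it Electron. J. Probab.} {\bf 26} (2021), no.~17,
1--25. arXiv:1911.09793.

\bibitem{DM15}
R. C. Dalang and C. Mueller, Multiple points of the Brownian sheet in
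critical dimensions. {\it Ann. Probab.} {\bf 43} (2015), 1577--1593.

\bibitem{DMX17}
R. C. Dalang, C. Mueller and Y. Xiao, Polarity of points for Gaussian
random fields. {\it Ann. Probab.} {\bf 45} (2017), 4700--4751.

\bibitem{G81}
A. Goldman, Points multiples des trajectoires de processus gaussiens.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 57} (1981), 481--494.

\bibitem{HLX}
Y. Hakiki, C. Y. Lee and Y. Xiao, Polarity of points for Gaussian random
fields in critical dimension. Preprint (2026), arXiv:2604.08129.

\bibitem{Kono}
N. K\^ono, Double points of a Gaussian sample path.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 45} (1978), 175--180.

\bibitem{LSXY}
C. Y. Lee, J. Song, Y. Xiao and W. Yuan, Hitting probabilities of Gaussian
random fields and collision of eigenvalues of random matrices.
{\it Trans. Amer. Math. Soc.} {\bf 376} (2023). arXiv:2202.03625.

\bibitem{LX}
C. Y. Lee and Y. Xiao, Chung-type law of the iterated logarithm and exact
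moduli of continuity for a class of anisotropic Gaussian random fields.
{\it Bernoulli} {\bf 29} (2023). arXiv:2108.11485.

\bibitem{RY}
D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion},
3rd ed. Springer, Berlin, 1999.

\bibitem{Rosen84}
J. Rosen, Self-intersections of random fields. {\it Ann. Probab.} {\bf 12}
(1984), 108--119.

\bibitem{T95}
M. Talagrand, Hausdorff measure of trajectories of multiparameter
fractional Brownian motion. {\it Ann. Probab.} {\bf 23} (1995), 767--775.

\bibitem{T98}
M. Talagrand, Multiple points of trajectories of multiparameter fractional
Brownian motion. {\it Probab. Theory Relat. Fields} {\bf 112} (1998),
545--563.

\end{thebibliography}
\end{document}
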